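\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\LR}{{L({\mathbb R})}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\fdo}{{\mathfrak{do}}}
\newcommand{\bdo}{{\mathfrak d}_{\mathcal B}}
\newcommand{\add}{{\rm add}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\non}{{\rm non}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\strong}{\lessdot_{\rm s}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
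\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Large covering numbers without long definable chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the consistency of ``$\cov(\cN)=\cov(\cM)=\aleph_2=2^{\aleph_0}$ and no partial order on the reals that belongs to $\LR$ has an $\omega_2$--chain''. In particular, there need not be an increasing $\omega_2$--chain of Borel, or even projective, sets. Ros{\l}anowski and Shelah obtained this with the uniformity numbers in place of the covering numbers, and asked about the latter. The cardinals $\aleph_1,\aleph_2$ may be replaced by any regular uncountable $\kappa<\lambda$, with $\gb=\kappa$ and no $\kappa^+$--chains. The forcing is ccc and no large cardinals are used. As an application we get new models without monotone hulls.
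\end{abstract}

\maketitle

\section{Introduction}

Brendle and Fuchino \cite[Section 3]{BrFu} measured the length of definable well orderings by the cardinal $\fdo$. It is the supremum of the cofinalities of the order types of those sets $X\subseteq\can$ which are well ordered by the restriction of a projective binary relation. Ros{\l}anowski and Shelah \cite{RoSh} singled out the inclusion relation and let $\bdo$ be the supremum of the cofinalities of the lengths of well ordered increasing chains of Borel sets. For the ideals $\cM$ and $\cN$ of meager and null sets, ZFC proves
\begin{enumerate}
\item[$(\otimes)$] $\add(\cN)\leq\add(\cM)\leq\gb\leq\bdo\leq\fdo$, and\\
$\min\{\non(\cI),\cov(\cI)\}\leq\fdo$ for $\cI\in\{\cM,\cN\}$.
\end{enumerate}
(For $\gb\leq\bdo$ use the sets $\{g:g\leq^*f_\alpha\}$ along a $<^*$--increasing $\gb$--sequence. For the lower bounds on $\fdo$ see \cite[Section 1]{RoSh} and \cite[Lemma 3.6]{BrFu}.)

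An argument of Kunen \cite{Ku} gives $\fdo=\aleph_1$ in the Cohen and random extensions of a model of CH. The main theorem of \cite{RoSh}, proved by creature forcing, is that $\bdo=\fdo=\aleph_1$ is consistent with $\non(\cN)=\non(\cM)=\aleph_2=2^{\aleph_0}$. In each of these models one of the covering numbers is $\aleph_1$. This cannot be avoided as long as $\bdo$ is kept small by way of $\fdo$: since $\cov(\cN)\leq\non(\cM)$ and $\cov(\cM)\leq\non(\cN)$, two large covering numbers make $\fdo$ large. Ros{\l}anowski and Shelah \cite[Problem 3.7]{RoSh} asked whether
\[\cov(\cN)=\cov(\cM)=\aleph_2=2^{\aleph_0}\quad\mbox{and}\quad\bdo=\aleph_1\]
is consistent and, in particular, whether $\bdo<\fdo$ is.

We answer both questions positively, for all definable partial orders in the sense of $\LR$ and for all regular values of the cardinals. Our assumption is
\begin{enumerate}
\item[$(\circledast)$] $\kappa<\lambda$ are regular uncountable cardinals, $2^{\aleph_0}=2^{<\kappa}=\kappa$ and $\lambda^{<\kappa}=\lambda$.
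\end{enumerate}
For any regular uncountable $\kappa<\lambda$ it holds after adding $\kappa$ Cohen reals to a model of GCH.

\begin{theorem}\label{main}
Assume $(\circledast)$. Some ccc forcing notion forces that
\begin{enumerate}
\item[(a)] $\gb=\kappa$ and $\cov(\cN)=\cov(\cM)=2^{\aleph_0}=\lambda$, and
\item[(b)] no partial order on $\can$ that belongs to $\LR$ has a $\kappa^+$--chain.
\end{enumerate}
In the extension there is no increasing $\kappa^+$--chain of projective sets, $\bdo=\kappa$ and $\fdo=\lambda$.
\end{theorem}

The chains in (b) are not required to belong to $\LR$. By $(\otimes)$, the theorem is sharp in three respects. First, $\kappa^+$ cannot be replaced by $\kappa$. Second, (b) fails for projective relations that are not assumed to be transitive, so the conclusion $\fdo=\aleph_1$ of \cite{RoSh} has no counterpart here. Third, $\add(\cN)$, $\add(\cM)$ and $\gb$ are always at most $\bdo$, while all the remaining characteristics in Cicho\'n's diagram equal $\lambda$ in our model.

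For chains of Borel sets there is more freedom in the choice of the forcing.

\begin{theorem}\label{second}
\begin{enumerate}
\item Under {\rm CH}, every finite support iteration of random forcing forces $\bdo=\aleph_1$.
\item Under $(\circledast)$, some ccc forcing notion forces ${\rm MA}_{<\kappa}$ together with $\add(\cN)=\bdo=\kappa$ and $\cov(\cN)=\cov(\cM)=2^{\aleph_0}=\lambda$.
\end{enumerate}
\end{theorem}

Kunen's method exchanges two members $x_\alpha,x_\beta$ of a long chain by an automorphism. This is impossible when the later one codes reals generic over the earlier one. We take three members $x_\alpha\prec x_\beta\prec x_\gamma$ instead, and freely amalgamate the algebras of the pairs $(x_\alpha,x_\beta)$ and $(x_\beta,x_\gamma)$ over the algebra of $x_\beta$. Transitivity gives $x_\alpha\prec x_\gamma$ in the amalgam. The main point (Theorem \ref{free}) is that in the amalgam the two ends are mutually generic over their common part, so that they {\em can\/} be exchanged.

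This outline is borrowed from model theory, where Patel and Conant used it to show that free amalgamation excludes ${\rm SOP}_4$; see \cite[Theorem 4.4]{Co}. Theorem \ref{free} is an instance of Conant's freedom axiom. We prove it with a conditional version of the finitely additive measures carried along iterations by Kamburelis \cite{Ka} and Shelah \cite{Sh592}; see also \cite{CMU}. Obtaining homogeneity by amalgamation, without an inaccessible cardinal, goes back to Shelah \cite{Sh176}.

\medskip
\noindent{\bf Notation.}\quad For cardinal characteristics and the basic facts on finite support iterations we refer to \cite{BaJu}. Partial orders on the reals are strict, and a $\theta$--chain is a strictly increasing sequence of length $\theta$.

$\bullet$ We force with complete Boolean algebras, called just {\em algebras}. Unlike in \cite{RoSh}, stronger conditions are smaller. Meets are written as products, and $\bA\lessdot\bB$ means that $\bA$ is a complete subalgebra of $\bB$. In this case $\pi_\bA(b)$ is the least element of $\bA$ above $b\in\bB$. The map $\pi_\bA$ preserves all joins, and $\pi_\bA(ab)=a\pi_\bA(b)$ for $a\in\bA$.

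$\bullet$ Let $U$ be a Boolean subalgebra of $\bB$, not necessarily complete. A {\em reduction\/} of $b\in\bB$ is a nonzero $a\in U$ such that every nonzero $a'\leq a$ from $U$ meets $b$. If densely many $b$ have reductions, then $U$ is dense in the complete subalgebra that it generates.

$\bullet$ A $\bB$--name $\dot x$ for a member of $\can$ is identified with the sequence of Boolean values $\langle\bv{\dot x(n)=1}:n<\omega\rangle$. Thus complete embeddings act on such names.

\section{Background on expectations and amalgams}

For an algebra $\bB$, let $C(\bB)$ consist of the $\bB$--names for real numbers that are forced to lie in some fixed bounded interval, modulo forced equality. Equivalently, $C(\bB)$ is the space of continuous real functions on the Stone space of $\bB$. It is a ring and a Dedekind complete vector lattice. We identify $b\in\bB$ with its characteristic function; linear combinations of these are uniformly dense in $C(\bB)$. If $\bA\lessdot\bB$, then $C(\bA)\subseteq C(\bB)$.

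\begin{definition}
\begin{enumerate}
\item Let $\bC_0\lessdot\bC_j\lessdot\bD$ for $j=1,2$. We say that $\bC_1,\bC_2$ are {\em independent over $\bC_0$\/} if, for $c_j\in\bC_j$,
\[\pi_{\bC_0}(c_1)\,\pi_{\bC_0}(c_2)\neq0\quad\Rightarrow\quad c_1c_2\neq0.\]
Equivalently, $\pi_{\bC_2}$ agrees with $\pi_{\bC_0}$ on $\bC_1$.
\item If, in addition, the products $c_1c_2$ are dense in $\bD$, then $\bD$ is the {\em amalgam\/} $\bC_1\otimes_{\bC_0}\bC_2$. It always exists and is unique up to isomorphism: force with $\bC_0$ and then with the product of the two quotients.
\item For $\bA\lessdot\bB$, an {\em expectation\/} from $\bB$ to $\bA$ is a positive linear map $E:C(\bB)\to C(\bA)$ which is the identity on $C(\bA)$.
\item A family $\cE$ of such expectations is {\em sufficient\/} if for every nonzero $b\in\bB$ and $\eps>0$ there are $E\in\cE$ and a nonzero $a\in\bA$ with $E(b)\geq(1-\eps)a$.
\item We write $\bA\strong\bB$ if there is a countable sufficient family. A complete embedding into $\bB$ is {\em strong\/} if its range is $\strong\bB$.
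\end{enumerate}
\end{definition}

We use Kantorovich's extension theorem \cite[Theorem 1.32]{AlBu} in the following form.
\begin{enumerate}
\item[(K)] If $X$ is a linear subspace of $C(\bD)$ containing the constants, then every positive linear map $X\to C(\bA)$ extends to a positive linear map $C(\bD)\to C(\bA)$.
\end{enumerate}

\begin{lemma}\label{ext}
\begin{enumerate}
\item Let $\bC_1,\bC_2\lessdot\bD$ be independent over $\bC_0$, and let $T_j:C(\bC_j)\to C(\bA)$ be positive linear maps that agree on $C(\bC_0)$. If $f_j\in C(\bC_j)$ and $f_1+f_2\geq0$, then $T_1f_1+T_2f_2\geq0$. Hence $T_1,T_2$ have a common positive linear extension to $C(\bD)$.
\item Let $\bA\lessdot\bD$ and let $T:C(\bD)\to C(\bA)$ be positive and linear, with $T(1)=1$. If $T(a)\geq a$ for densely many $a\in\bA$, then $T$ is an expectation. This applies if $T$ fixes the elements of two subalgebras of $\bA$ whose products are dense in $\bA$.
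\item An expectation $E$ to $\bA$ satisfies $E(af)=aE(f)$ for $a\in\bA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_0\in C(\bC_0)$ name the supremum of the rationals $r$ such that $\pi_{\bC_0}(\bv{-f_1>r})$ is in the generic filter. Then $-f_1\leq f_0$. Since $\bv{-f_1>r}\leq\bv{f_2>r}\in\bC_2$, independence gives $\pi_{\bC_0}(\bv{-f_1>r})\leq\bv{f_2>r}$, so $f_0\leq f_2$. Therefore $T_1f_1+T_2f_2\geq-T_1f_0+T_2f_0=0$. It follows that $f_1+f_2\mapsto T_1f_1+T_2f_2$ is well defined and positive, and (K) applies.

(2) By positivity $T(a)\geq a$ for all $a\in\bA$. Applying this to $1-a$ we get $T(a)=a$, and $T$ is continuous in the supremum norm. For the last assertion, if $T$ fixes $a'$ and $a''$, then $T(a'a'')\geq\max\{0,a'+a''-1\}=a'a''$.

(3) We have $|E(af)|\leq\|f\|a$ and $|E((1-a)f)|\leq\|f\|(1-a)$.
\end{proof}

\begin{lemma}\label{strong}
\begin{enumerate}
\item If $\bA\lessdot\bB$, then the family of all expectations from $\bB$ to $\bA$ is sufficient.
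\item The relation $\strong$ is transitive.
\item If $\bC_0\strong\bC_1$ and $\bC_0\lessdot\bC_2$, then $\bC_2\strong\bC_1\otimes_{\bC_0}\bC_2$.
\item If $\bA\strong\bB$ and $\bA$ is ccc, then $\bB$ is ccc.
\item If $\bB$ is the completion of $\bA$ followed by Hechler forcing, then $\bA\strong\bB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $b$, the map $f+tb\mapsto f+t\pi_\bA(b)$, for $f\in C(\bA)$ and $t\in{\mathbb R}$, is well defined and positive. Extend it by (K).

(2) Compose the expectations.

(3) By \ref{ext}(1), every member $E$ of a countable sufficient family extends to an expectation $E'$ from the amalgam to $\bC_2$. Given $c_1c_2\neq0$, put $c=\pi_{\bC_0}(c_2)$ and choose $E$ and a nonzero $a\in\bC_0$ with $E(c_1c)\geq(1-\eps)a$, where $\eps<1$. Then $a\leq c$, so $ac_2\neq0$, and $E'(c_1c_2)=E(c_1)c_2\geq(1-\eps)ac_2$.

(4) An uncountable antichain in $\bB$ would contain uncountably many elements $b_\alpha$ with $E(b_\alpha)\geq\frac23a_\alpha\neq0$ for one and the same $E$. The elements $a_\alpha\in\bA$ would be pairwise disjoint.

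(5) In the extension by $\bA$ choose, for each stem $s$, an ultrafilter on the Hechler algebra containing all conditions with stem $s$. An element of $C(\bB)$ is an $\bA$--name for a continuous function on the Stone space of the Hechler algebra. Evaluation at the chosen ultrafilters gives a countable sufficient family.
\end{proof}

\section{Averaging along an iteration}

Our iterations have steps of two kinds. A random step adds a real that is random over the whole past. A local step may add anything, but it uses only a specified part of the past.

\begin{definition}
By induction on $\delta$ we define a {\em scheme\/} $\bq=\langle q_\xi:\xi<\delta\rangle$, its $\lessdot$--increasing chain of algebras $\langle\bB_\xi:\xi\leq\delta\rangle$, and $\bB(\bq)=\bB_\delta$. We start with $\bB_0=\{0,1\}$, and at limits we take the completion of the union. Each $\xi<\delta$ is of one of the following two kinds.
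\begin{itemize}
\item A {\em random step}: $q_\xi$ is a fixed symbol, and $\bB_{\xi+1}$ is the completion of $\bB_\xi$ followed by random forcing. The random real is $\dot r_\xi$.
\item A {\em local step}: $q_\xi=(m_\xi,\bQ_\xi)$, where $m_\xi\subseteq\xi$ is closed and $\bQ_\xi$ is an algebra with a distinguished complete embedding of $\bB(\bq\rest m_\xi)$. We let $\bB_{\xi+1}=\bB_\xi\otimes_{\bB_{m_\xi}}\bQ_\xi$. The step is {\em strong\/} if the embedding is.
\end{itemize}
Here a set $u\subseteq\delta$ is {\em closed\/} if $m_\xi\subseteq u$ for all local $\xi\in u$. For closed $u$, the scheme $\bq\rest u$ is obtained by listing $\langle q_\xi:\xi\in u\rangle$ in increasing order and renumbering the sets $m_\xi$ accordingly. We let $\bB_u$ be the complete subalgebra of $\bB_\delta$ generated by the names $\dot r_\xi$ and the algebras $\bQ_\xi$ for $\xi\in u$, and we write $\pi_u$ for $\pi_{\bB_u}$. In a local step $\bB(\bq\rest m_\xi)$ is identified with $\bB_{m_\xi}$ by the next proposition, which is proved by the same induction.
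\end{definition}

Unions and intersections of closed sets are closed. The following is the usual restriction argument for Souslin ccc iterations (cf.\ \cite{JuSh}).

\begin{proposition}\label{restr}
Let $u\subseteq\delta$ be closed.
\begin{enumerate}
\item There is an isomorphism $\iota_u:\bB(\bq\rest u)\to\bB_u$ which sends generators to the corresponding generators.
\item For $\xi\leq\delta$, the algebras $\bB_u$ and $\bB_\xi$ are independent over $\bB_{u\cap\xi}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clause (2) says that $\pi_\xi$ maps $\bB_u$ into $\bB_{u\cap\xi}$. We use induction on $\delta$.

Suppose $\delta=\eta+1$. We may assume $\eta\in u$; put $\bA=\bB_{u\cap\eta}$. If $\eta$ is random, then (1) holds because maximal antichains of the random algebra are absolute. Moreover, for $c\in\bB_u$ the element $\pi_\eta(c)$ is the Boolean value of ``$c$ has positive measure'', so it lies in $\bA$.

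Let $\eta$ be local. Then $\bA$ and $\bQ_\eta$ are independent over $\bB_{m_\eta}$. If $q\in\bB_\eta$, $b\in\bQ_\eta$ and $qb\neq0$, then $\pi_\bA(q)b$ is a reduction of $qb$ to the Boolean subalgebra generated by $\bA\cup\bQ_\eta$. Indeed, suppose that $a'\leq\pi_\bA(q)$ is in $\bA$, $b'\leq b$ is in $\bQ_\eta$ and $a'b'\neq0$. Then $\pi_{m_\eta}(a'q)=\pi_{m_\eta}(a')$, and so $a'qb'\neq0$. Thus $\bB_u=\bA\otimes_{\bB_{m_\eta}}\bQ_\eta$, giving (1). Also $\pi_\eta(ab)=a\pi_{m_\eta}(b)\in\bA$ for $a\in\bA$ and $b\in\bQ_\eta$. For both kinds of step, then, $\pi_\eta$ maps $\bB_u$ into $\bA$, and (2) follows by the inductive hypothesis.

Suppose $\delta$ is a limit and let $U=\bigcup_{\xi<\delta}\bB_{u\cap\xi}$. For nonzero $q\in\bB_\xi$, the inductive hypothesis (2) shows that $\pi_{u\cap\xi}(q)$ is a reduction of $q$ to $U$. So $U$ is dense in $\bB_u$. This gives (1), and also (2) because $\pi_\xi$ preserves joins.
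\end{proof}

Fix a scheme $\bq$ of length $\delta$ and put $\bB=\bB(\bq)$. To each $\xi<\delta$ we attach a family $\cE_\xi$ of expectations.

If $\xi$ is local, $\cE_\xi$ is a sufficient family from $\bQ_\xi$ to $\bB_{m_\xi}$, chosen countable if the step is strong.

If $\xi$ is random, every $f\in C(\bB_{\xi+1})$ is the value at $\dot r_\xi$ of a bounded Borel function coded in the extension by $\bB_\xi$, and this function is unique up to a null set. For $s\in{}^{<\omega}2$ let $I_s(f)\in C(\bB_\xi)$ be its mean value over the cylinder $[s]$. (The index $\xi$ will be clear from the context.) We put $\cE_\xi=\{I_s:s\in{}^{<\omega}2\}$. For closed $u\ni\xi$, the map $I_s$ sends $C(\bB_{u\cap(\xi+1)})$ to $C(\bB_{u\cap\xi})$. By the martingale convergence theorem it is forced that
\begin{enumerate}
\item[$(\odot)$] $f=\lim_{n\to\infty}I_{\dot r_\xi\rest n}(f)$.
\end{enumerate}

\begin{definition}
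A {\em configuration\/} is a triple $(u_1,u_2,d)$ of subsets of $\delta$ such that $d\cap(u_1\cup u_2)=\emptyset$ and the sets $u_1$, $u_2$, $u_1\cup d$, $u_2\cup d$ are closed. We put
\[u_0=u_1\cap u_2,\qquad v_i=u_i\cup d\quad(i=0,1,2),\qquad H=\prod_{\xi\in d}\cE_\xi.\]
The set $H$ carries the product of the discrete topologies.
\end{definition}

Note that $u_0$ and $v_0=v_1\cap v_2$ are closed. If all local steps in $d$ are strong and $|d|\leq2^{\aleph_0}$, then $H$ is separable by the Hewitt--Marczewski--Pondiczery theorem. The next lemma averages out the coordinates in $d$ on both sides at once.

\begin{lemma}\label{avg}
For every configuration there are expectations $E^i_h$ from $\bB_{v_i}$ to $\bB_{u_i}$, for $i<3$ and $h\in H$, with the following properties.
\begin{enumerate}
\item[$(\alpha)$] Both $E^1_h$ and $E^2_h$ extend $E^0_h$.
\item[$(\beta)$] Let $p_1\in\bB_{v_1}$, $p_2\in\bB_{v_2}$, $p_1p_2\neq0$ and $0<\eps<1$. Then for all $h$ in some non-empty open subset of $H$ there are $a_1\in\bB_{u_1}$ and $a_2\in\bB_{u_2}$ such that
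\[a_1a_2\neq0\quad\mbox{and}\quad E^i_h(p_i)\geq(1-\eps)a_i\ \mbox{ for }i=1,2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bB^i_\xi=\bB_{v_i\cap\xi}$ and $\bA^i_\xi=\bB_{u_i\cap\xi}$. By \ref{restr}(2),
\begin{enumerate}
\item[$(*)_1$] if $\zeta\leq\xi$, then $\bB^i_\zeta$ and $\bB^0_\xi$ are independent over $\bB^0_\zeta$.
\end{enumerate}
Fix $h\in H$. By induction on $\xi\leq\delta$ we construct expectations $E^i_\xi$ from $\bB^i_\xi$ to $\bA^i_\xi$ such that $E^i_\xi$ extends $E^0_\xi$ and all $E^i_\zeta$ with $\zeta<\xi$. At the end we put $E^i_h=E^i_\delta$. For $\xi=0$ there is no choice, and if $\xi\notin v_i$ then $E^i_{\xi+1}=E^i_\xi$. The other cases are as follows.

\smallskip
{\em Case 1: $\xi\in d$.} We define expectations $J^i$ from $\bB^i_{\xi+1}$ to $\bB^i_\xi$, each extending $J^0$, and put $E^i_{\xi+1}=E^i_\xi\circ J^i$. If $\xi$ is random, $J^i$ is the restriction of $h(\xi)$. If $\xi$ is local, use \ref{ext}(1) to let $J^0$ extend $h(\xi)$ and the identity on $C(\bB^0_\xi)$. Then, by $(*)_1$ and \ref{ext}(1), let $J^i$ extend $J^0$ and the identity on $C(\bB^i_\xi)$.

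\smallskip
{\em Case 2: $\xi\in u_i$ is random.} For $f\in C(\bB^i_{\xi+1})$, the elements $E^i_\xi(I_sf)$, $s\in{}^{<\omega}2$, name a bounded dyadic martingale in the extension by $\bA^i_\xi$. Let $E^i_{\xi+1}(f)$ be its limit along $\dot r_\xi$. This is the unique element of $C(\bA^i_{\xi+1})$ satisfying
\begin{enumerate}
\item[$(*)_2$] $I_s\big(E^i_{\xi+1}f\big)=E^i_\xi(I_sf)$ for all $s\in{}^{<\omega}2$.
\end{enumerate}
The map $E^i_{\xi+1}$ is positive and linear. By uniqueness it fixes $C(\bA^i_{\xi+1})$ and extends $E^i_\xi$ and $E^0_{\xi+1}$.

\smallskip
{\em Case 3: $\xi\in u_i$ is local.} Here $m_\xi\subseteq u_i\cap\xi$, so $E^i_\xi$ is the identity on $C(\bB_{m_\xi})$. If $i=0$ or $\xi\notin u_0$, let $E^i_{\xi+1}$ extend $E^i_\xi$ and the identity on $C(\bQ_\xi)$. If $i\neq0$ and $\xi\in u_0$, let it extend $E^i_\xi$ and $E^0_{\xi+1}$. This is possible by \ref{ext}(1) and $(*)_1$, with values in $C(\bA^i_{\xi+1})$. The resulting map fixes $\bA^i_\xi$ and $\bQ_\xi$, so it is an expectation by \ref{ext}(2).

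\smallskip
{\em Case 4: $\xi$ is a limit.} Using (K), extend $\bigcup_{\zeta<\xi}E^0_\zeta$ to a positive linear map $E^0_\xi:C(\bB^0_\xi)\to C(\bA^0_\xi)$. For $i=1,2$ consider
\[f+g\mapsto E^i_\zeta f+E^0_\xi g\qquad\big(\zeta<\xi,\ f\in C(\bB^i_\zeta),\ g\in C(\bB^0_\xi)\big).\]
By $(*)_1$ and \ref{ext}(1), this map is well defined and positive. Extend it by (K) to $E^i_\xi:C(\bB^i_\xi)\to C(\bA^i_\xi)$. All three maps are expectations by \ref{ext}(2).

\smallskip
This completes the construction, and $(\alpha)$ holds. To get $(\beta)$, we prove the following by induction on $\xi\leq\delta$. From now on $i$ ranges over $\{1,2\}$.
\begin{enumerate}
\item[$(\boxplus)_\xi$] If $p_i\in\bB^i_\xi$, $p_1p_2\neq0$ and $0<\eps<1$, then there is a finite partial function $g$ on $d\cap\xi$, with $g(\zeta)\in\cE_\zeta$, such that for every $h\supseteq g$ in $H$ there are $a_i\in\bA^i_\xi$ with $a_1a_2\neq0$ and $E^i_h(p_i)\geq(1-\eps)a_i$.
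\end{enumerate}
We are free to shrink $p_1,p_2$ as long as $p_1p_2\neq0$. This takes care of limit stages, and $(\boxplus)_0$ is trivial. Assume $(\boxplus)_\xi$ and let $p_i\in\bB^i_{\xi+1}$. We may suppose $\xi\in v_1\cup v_2$. Put $\eta=\eps/5$; the inductive hypothesis will always be applied with $\eta$ in place of $\eps$.

\smallskip
Suppose first that $\xi$ is random. By $(\odot)$, the condition $p_1p_2$ forces that $I_{\dot r_\xi\rest n}(p_i)\to1$ for both $i$. So for some $s$ the elements
\[p_i'=\bv{I_s(p_i)>1-\eta}\in\bB^i_\xi\]
satisfy $p_1'p_2'\neq0$. Apply $(\boxplus)_\xi$ to them to get $g'$. For $h\supseteq g'$ and the corresponding $a_i'\in\bA^i_\xi$ we have
\begin{enumerate}
\item[$(*)_3$] $E^i_h(I_sp_i)\geq(1-\eta)^2a_i'\geq(1-2\eta)a_i'$.
\end{enumerate}
If $\xi\in d$, take $g=g'\cup\{(\xi,I_s)\}$ and $a_i=a_i'$. This works because $E^i_h(p_i)=E^i_h(I_sp_i)$ for $h\supseteq g$.

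If $\xi\notin d$, take $g=g'$. Given $h\supseteq g$, put
\[f_i=E^i_h(p_i),\qquad z_i=\bv{f_i>1-\eps}\in\bA^i_{\xi+1},\qquad a_i=a_i'z_i.\]
Clearly $f_i\geq(1-\eps)a_i$. We have $I_s(f_i)=E^i_h(I_sp_i)$, by $(*)_2$ if $\xi\in u_i$ and trivially otherwise. Since $1-z_i\leq(1-f_i)/\eps$, clause $(*)_3$ shows that $I_s(1-z_i)\leq2\eta/\eps=2/5$ on $a_i'$. Hence $I_s(a_1a_2)\geq\frac15a_1'a_2'$, and so $a_1a_2\neq0$.

\smallskip
Suppose now that $\xi$ is local. After shrinking, $p_i=p_i'b_i$ with $p_i'\in\bB^i_\xi$ and $b_i\in\bQ_\xi$, where $b_i=1$ if $\xi\notin v_i$. Put $p'=p_1'p_2'$ and $b=b_1b_2$, so that $p'b\neq0$.

If $\xi\in d$, let $c=\pi_{m_\xi}(p')$. Choose $F\in\cE_\xi$ and a nonzero $e\in\bB_{m_\xi}$ with $F(bc)\geq(1-\eta)e$. Then $e\leq c$, so $p'e\neq0$. As $m_\xi\subseteq v_0\cap\xi$, we may apply $(\boxplus)_\xi$ to $p_1'e,p_2'e$ and get $g'$. Let $g=g'\cup\{(\xi,F)\}$. For $h\supseteq g$ we have
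\[J^i(p_i)=p_i'F(b_i)\geq(1-\eta)p_i'e.\]
Thus $E^i_h(p_i)\geq(1-\eta)^2a_i$ for the elements $a_i$ given by $(\boxplus)_\xi$.

If $\xi\notin d$, then by symmetry we may assume $\xi\in u_1$. Let $e=\pi_\xi(b)=\pi_{m_\xi}(b)\in\bA^1_\xi$. Then $p'e\neq0$. Apply $(\boxplus)_\xi$ to $p_1'e,p_2'$ to get $g$ and, for $h\supseteq g$, elements $a_i'$. Since $(1-\eta)a_1'\leq E^1_h(p_1'e)\leq e$, we have $a_1'\leq e$, and hence $a_1'a_2'b\neq0$. So the elements $a_i=a_i'b_i\in\bA^i_{\xi+1}$ satisfy $a_1a_2\neq0$, and $E^i_h(p_i)=b_iE^i_h(p_i')\geq(1-\eta)a_i$.
\end{proof}

\begin{corollary}\label{indep}
If $u,v$ are closed, then $\bB_u$ and $\bB_v$ are independent over $\bB_{u\cap v}$. If all local steps in $v\setminus u$ are strong and $|v\setminus u|\leq2^{\aleph_0}$, then $\bB_{u\cap v}\strong\bB_v$.
\end{corollary}

\begin{proof}
Use the configuration $(u,u\cap v,v\setminus u)$, for which $v_0=v_2=v$ and $E^2_h=E^0_h$. By $(\beta)$ with $p_1=1$, the expectations $E^0_h$, for $h$ in any dense subset of $H$, form a sufficient family from $\bB_v$ to $\bB_{u\cap v}$. This gives the second assertion.

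For the first, let $a\in\bB_u$, $b\in\bB_v$ and $c=\pi_{u\cap v}(a)$, and suppose $bc\neq0$. Choose $h$ and a nonzero $a'\in\bB_{u\cap v}$ with $E^0_h(bc)\geq a'/2$. Then $a'\leq c$, so $aa'\neq0$. Now $E^1_h(ab)=aE^0_h(b)\geq aa'/2$, whence $ab\neq0$.
\end{proof}

\begin{theorem}\label{free}
Let $(u_1,u_2,d)$ be a configuration and put
\[\bP=\bB_{v_1}\otimes_{\bB_{v_0}}\bB_{v_2},\qquad\bA=\bB_{u_1}\otimes_{\bB_{u_0}}\bB_{u_2}.\]
Then the inclusions $\bB_{u_i}\subseteq\bB_{v_i}$ induce a complete embedding of $\bA$ into $\bP$. If all local steps in $d$ are strong and $|d|\leq2^{\aleph_0}$, then this embedding is strong.
\end{theorem}

\begin{proof}
Unless stated otherwise, products $p_1p_2$ and $a_1a_2$ are taken in $\bP$. We write $a_1\otimes a_2$ for the product in $\bA$. Regard $E^1_h$ and $E^2_h$ as maps into $C(\bA)$. By \ref{avg}$(\alpha)$ and \ref{ext}(1) they have a common positive linear extension $E_h:C(\bP)\to C(\bA)$.

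Let $p_i\in\bB_{v_i}$ and $a_i\in\bB_{u_i}$. Then $E_h(p_1p_2a_1a_2)$ is non-negative, and it is at least $a_1E^1_h(p_1)+a_2E^2_h(p_2)-1$. Therefore
\begin{enumerate}
\item[$(\boxtimes)$] $E_h(p_1p_2a_1a_2)\geq\big(E^1_h(p_1)+E^2_h(p_2)-1\big)\cdot(a_1\otimes a_2)$.
\end{enumerate}
Taking $p_1=p_2=1$, we see that $a_1\otimes a_2\neq0$ implies $a_1a_2\neq0$. Conversely, if $a_1\otimes a_2=0$, then the projections of $a_1,a_2$ to $\bB_{u_0}$ are disjoint, so $a_1a_2=0$. Thus the Boolean subalgebra $U$ of $\bP$ generated by $\bB_{u_1}\cup\bB_{u_2}$ is naturally isomorphic to a dense subalgebra of $\bA$.

Suppose $p_1p_2\neq0$ in $\bP$ and $0<\eps<1/2$. By \ref{indep}, $p_1p_2\neq0$ in $\bB$ as well. Take $h,a_1,a_2$ as in \ref{avg}$(\beta)$. Since $a_1,a_2$ meet in $\bB$, so do their projections to $\bB_{u_0}$, and hence $a_1\otimes a_2\neq0$. For any $a_i'\leq a_i$ from $\bB_{u_i}$, clause $(\boxtimes)$ gives
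\[E_h(p_1p_2a_1'a_2')\geq(1-2\eps)(a_1'\otimes a_2').\]
So $a_1a_2$ is a reduction of $p_1p_2$ to $U$. Consequently the complete subalgebra of $\bP$ generated by $U$ is $\bA$.

By $(\boxtimes)$ and \ref{ext}(2), each $E_h$ is an expectation from $\bP$ to $\bA$. The last display shows that these expectations, for $h$ in any dense subset of $H$, form a sufficient family. Under the additional assumptions $H$ is separable.
\end{proof}

Here is the simplest instance. Let $c$ be Cohen over $\bV$, let $r$ be random over $\bV[c]$, and let $r'$ be generic over $\bV[c,r]$ for the random algebra of $\bV[r]$. Then $c$ and $r'$ are mutually generic. With Hechler reals in place of $r,r'$ this would be false, since $r'$ would dominate $c$.

\section{Consistency of $\bdo<\cov(\cN)=\cov(\cM)$}

Throughout this section $\kappa$ is regular and $2^{\aleph_0}=2^{<\kappa}=\kappa$. A set is {\em small\/} if it has fewer than $\kappa$ elements. Fix a sufficiently large regular $\chi$ and an elementary submodel $N$ of $({\mathcal H}(\chi),\in)$ such that $|N|=\kappa$, $\kappa+1\subseteq N$ and ${}^{<\kappa}N\subseteq N$.

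\begin{definition}
A scheme $\bq$ is {\em suitable\/} if $\bB(\bq)$ is ccc and, for each local step $\xi$, the set $m_\xi$ is small, $|\bQ_\xi|\leq\kappa$, and $\bQ_\xi$ belongs to $N$ together with its distinguished embedding.
\end{definition}

For suitable $\bq$ and $\bB=\bB(\bq)$ we have the following.
\begin{enumerate}
\item[$(\oplus)_1$] Every small subset of $\bB$ is included in $\bB_u$ for some small closed $u$.
\item[$(\oplus)_2$] If $u$ is small and closed, then $\bq\rest u$ and $\bB(\bq\rest u)$ belong to $N$. This algebra has size at most $\kappa$, so all small sequences of its elements are in $N$. If $v\supseteq u$ is also small and closed, then $\iota_v^{-1}\circ\iota_u\in N$.
\end{enumerate}
For $(\oplus)_1$, note that by ccc each element of $\bB$ is generated by countably many steps, and that $u\cup\bigcup\{m_\xi:\xi\in u\mbox{ is local}\}$ is always closed. Clause $(\oplus)_2$ follows from ${}^{<\kappa}N\subseteq N$ and $\kappa^{\aleph_0}=\kappa$.

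\begin{lemma}\label{delta}
Let $\bq$ be suitable and $p\in\bB$. Let $\dot\tau$ and $\dot x_\alpha$, for $\alpha<\kappa^+$, be names for members of $\can$. Then there are $\alpha<\beta<\gamma$ and a configuration $(u_1,u_2,d)$ of small sets such that
\begin{enumerate}
\item[(a)] $p\in\bB_{u_0}$, and $\dot\tau,\dot x_\alpha,\dot x_\beta,\dot x_\gamma$ are names in $\bB_{u_0},\bB_{u_1},\bB_{v_0},\bB_{u_2}$, respectively;
\item[(b)] $\bq\rest u_1=\bq\rest u_2$, and $j=\iota_{u_2}\circ\iota_{u_1}^{-1}$ is the identity on $\bB_{u_0}$ and sends $\dot x_\alpha$ to $\dot x_\gamma$.
\end{enumerate}
Consequently, $\sigma(a_1\otimes a_2)=j^{-1}(a_2)\otimes j(a_1)$ defines an automorphism of $\bB_{u_1}\otimes_{\bB_{u_0}}\bB_{u_2}$ which fixes $p,\dot\tau$ and exchanges $\dot x_\alpha$ with $\dot x_\gamma$.
\end{lemma}

\begin{proof}
Choose a small closed set $w$ supporting $p$ and $\dot\tau$, and small closed sets $w_\alpha\supseteq w$ supporting $\dot x_\alpha$. As $\kappa^{<\kappa}=\kappa$, some $\kappa^+$ of the sets $w_\alpha$ form a $\Delta$--system. Its root $\rho$ is closed and includes $w$. The scheme $\bq\rest w_\alpha$, the set of positions of $\rho$ in the increasing enumeration of $w_\alpha$, and the name $\iota_{w_\alpha}^{-1}(\dot x_\alpha)$ all belong to $N$. Hence they are the same for some $\alpha<\beta<\gamma$ from the $\Delta$--system. Put $u_1=w_\alpha$, $u_2=w_\gamma$ and $d=w_\beta\setminus\rho$.
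\end{proof}

\begin{proposition}\label{borel}
If $\bq$ is suitable, then $\bB(\bq)$ forces that there is no $\kappa^+$--chain of Borel sets.
\end{proposition}

\begin{proof}
Write $x\sqsubset y$ if $x,y$ are Borel codes and the set coded by $x$ is a proper subset of the set coded by $y$. This is a Boolean combination of $\Pi^1_1$ statements, so it is absolute, and in every model it defines a partial order.

Suppose that $p\neq0$ forces $\langle\dot x_\alpha:\alpha<\kappa^+\rangle$ to be $\sqsubset$--increasing. Apply \ref{delta}, and let $\bA\lessdot\bP$ be as in \ref{free}. By absoluteness, $p$ forces $\dot x_\alpha\sqsubset\dot x_\beta$ in $\bB_{v_1}$, and it forces $\dot x_\beta\sqsubset\dot x_\gamma$ in $\bB_{v_2}$. So it forces both statements in $\bP$. Hence $p$ forces $\dot x_\alpha\sqsubset\dot x_\gamma$ in $\bP$, and therefore in $\bA$. Applying $\sigma$, we see that $p$ also forces $\dot x_\gamma\sqsubset\dot x_\alpha$ in $\bA$, a contradiction.
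\end{proof}

Assuming $(\circledast)$, we now define two schemes $\bq^{\rm c}$ and $\bq^{\rm s}$ of length $\lambda$. List $[\lambda]^{<\kappa}\times N$ in order type $\lambda$ so that every pair occurs cofinally often. At stage $\xi$, call the $\xi$-th pair $(u,\bQ)$ a {\em candidate\/} if $u\subseteq\xi$ is closed in the scheme $\bq$ built so far and $\bQ$ is an algebra of size at most $\kappa$ with a distinguished complete embedding of $\bB(\bq\rest u)$.
\begin{itemize}
\item In $\bq^{\rm c}$, a candidate is used as $q_\xi$ if $\bB_\xi\otimes_{\bB_u}\bQ$ is ccc.
\item In $\bq^{\rm s}$, a candidate is used as $q_\xi$ if its embedding is strong.
\end{itemize}
All other steps are random. Finite support limits preserve ccc, so both schemes are suitable; for $\bq^{\rm s}$ use \ref{strong}(3,4).

\begin{proposition}\label{values}
Both $\bB(\bq^{\rm c})$ and $\bB(\bq^{\rm s})$ force
\[\gb=\bdo=\kappa\quad\mbox{and}\quad\cov(\cN)=\cov(\cM)=\fdo=2^{\aleph_0}=\lambda.\]
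\end{proposition}

\begin{proof}
The algebras are ccc and have size at most $\lambda^{\aleph_0}=\lambda$, so $2^{\aleph_0}\leq\lambda$ is forced. Every set of fewer than $\lambda$ reals appears at an intermediate stage. Random steps occur cofinally often, since some listed pairs are never candidates. Consequently, Cohen reals are added at cofinally many limit stages. Thus both covering numbers are $\lambda$, and $\fdo=\lambda$ by $(\otimes)$.

By $(\oplus)_1$, any small set of reals lies in the extension by some $\bB_u$ with $u$ small and closed. The completion of $\bB(\bq\rest u)$ followed by Hechler forcing belongs to $N$ and has size $\kappa$. By \ref{strong}(3--5) it is used in both schemes. So $\gb\geq\kappa$. Finally, $\gb\leq\bdo\leq\kappa$ by $(\otimes)$ and \ref{borel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) Take $\kappa=\aleph_1$. A scheme without local steps is suitable, so \ref{borel} applies.

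(2) Use $\bq^{\rm c}$. In view of \ref{values}, it remains to check ${\rm MA}_{<\kappa}$, which implies $\add(\cN)\geq\kappa$. It suffices to consider ccc partial orders on ordinals below $\kappa$. Such an order, together with a small family of its dense subsets, is added by some $\bB_u$ with $u$ small and closed. We may choose a $\bB(\bq^{\rm c}\rest u)$--name $\dot R$ for the order. It is coded by a small sequence of Boolean values, so it belongs to $N$, and so does the completion $\bQ$ of $\bB(\bq^{\rm c}\rest u)*\dot R$.

Let $u\subseteq\xi$. Then $\bB_\xi\otimes_{\bB_u}\bQ$ is the completion of $\bB_\xi*\dot R$. To make sure that it is ccc, we choose the name as follows. Take a condition $p$ forcing that the given order is ccc in the final model, enlarge $u$ so that $p\in\bB_u$, and let $\dot R$ be the trivial order off $p$. Then $\dot R$ is forced to be ccc in the final model, hence in each intermediate one. So the pair $(u,\bQ)$ is used, and this adds the required filter.
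\end{proof}

For the rest of the section $\bq=\bq^{\rm s}$ and $\bB=\bB(\bq)$. Since $2^{\aleph_0}=\kappa$, Corollary \ref{indep} gives $\bB_u\strong\bB_v$ for all small closed $u\subseteq v$. We will replace the absoluteness used in \ref{borel} by homogeneity.

\begin{definition}
A {\em placement\/} of an algebra $\bA$ is a map $\iota_u\circ k:\bA\to\bB$, where $u$ is small and closed and $k\in N$ is a strong embedding of $\bA$ into $\bB(\bq\rest u)$.
\end{definition}

By $(\oplus)_2$ and \ref{strong}(2), the set $u$ in this representation can be replaced by any small closed superset. Also, if $e$ is a placement of $\bA$ and $k\in N$ is a strong embedding into $\bA$, then $e\circ k$ is a placement.

\begin{lemma}\label{place}
Let $e$ be a placement of $\bA$, and let $l:\bA\to\bC$ be a strong embedding with $l\in N$, $\bC\in N$ and $|\bC|\leq\kappa$. Then there is a placement $f$ of $\bC$ such that $f\circ l=e$.
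\end{lemma}

\begin{proof}
Write $e=\iota_u\circ k$ and form $\bQ=\bB(\bq\rest u)\otimes_\bA\bC$ along $k$ and $l$. Then $\bQ\in N$, and by \ref{strong}(3) both factors are strong in $\bQ$. In particular $\bQ$ is ccc, and so $|\bQ|\leq\kappa^{\aleph_0}=\kappa$. Hence $q_\xi=(u,\bQ)$ for some $\xi$. The algebra $\bB(\bq\rest(u\cup\{\xi\}))$ is canonically isomorphic to $\bQ$, by an isomorphism from $N$. The induced embedding of $\bC$ into $\bB_{u\cup\{\xi\}}$ is the required placement.
\end{proof}

\begin{lemma}\label{homog}
Let $e,e'$ be placements of $\bA$ and let $a\in\bA$. Let $\bar x$ be a finite sequence of $\bA$--names for members of $\can$, and let $\psi$ be a formula with ordinal parameters. If $e(a)$ forces $\LR\models\psi(e(\bar x))$, then $e'(a)$ forces $\LR\models\psi(e'(\bar x))$.
\end{lemma}

\begin{proof}
Suppose that a nonzero $b\leq e'(a)$ forces the opposite. Call $(\bD,f,f',c)$ a {\em state\/} if $f,f'$ are placements of $\bD$ and $0\neq c\in\bD$. A state $(\bD_1,f_1,f_1',c_1)$ {\em extends\/} it if there is a complete embedding $k:\bD\to\bD_1$ with $f_1\circ k=f$, $f_1'\circ k=f'$ and $c_1\leq k(c)$. We claim:
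\begin{enumerate}
\item[$(*)$] Given a state $(\bD,f,f',c)$, a nonzero $c^*\leq f(c)$ in $\bB$ and a small closed set $v$, there is an extension such that $f_1(c_1)=c^*$ and $\bB_v\subseteq{\rm rng}(f_1)$. The same holds with the roles of $f$ and $f'$ exchanged.
\end{enumerate}
Indeed, enlarge $v$ so that $c^*\in\bB_v$ and $f=\iota_v\circ k$ for a strong $k\in N$. Let $\bD_1=\bB(\bq\rest v)$, $f_1=\iota_v$ and $c_1=\iota_v^{-1}(c^*)$. Obtain $f_1'$ by applying \ref{place} to $f'$ and $k$.

Pass to a generic extension in which ${\mathcal P}(\bB)^\bV$ is countable. Starting from $(\bA,e,e',a)$ and using $(*)$ on alternate sides, build a sequence of states $(\bD_n,f_n,f_n',c_n)$, each extending the previous one, such that
\begin{itemize}
\item the filters $G$ and $G'$ generated by $\{f_n(c_n):n<\omega\}$ and $\{f_n'(c_n):n<\omega\}$ are $\bB$--generic over $\bV$, with $e(a)\in G$ and $b\in G'$;
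\item every $\bB$--name from $\bV$ for a member of $\can$ is the image of a $\bD_n$--name under $f_n$ for some $n$, and also under $f_n'$ for some $n$.
\end{itemize}
For $z\in\bD_n$, each of the statements $f_n(z)\in G$ and $f_n'(z)\in G'$ says that some $c_m$, $m\geq n$, lies below the image of $z$ in $\bD_m$. So they are equivalent. It follows that $\bV[G]$ and $\bV[G']$ have the same reals, hence the same $\LR$, and that $e(\bar x)^G=e'(\bar x)^{G'}$. This contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We force with $\bB=\bB(\bq^{\rm s})$. Clause (a) and the values of $\bdo,\fdo$ are given by \ref{values}.

Suppose that (b) fails. Every member of $\LR$ is definable there from a real and ordinals. So there are a condition $p\neq0$, names $\dot\tau$ and $\dot x_\alpha$ for $\alpha<\kappa^+$, and a formula $\varphi$ with ordinal parameters, such that
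\[p\Vdash\LR\models\psi(\dot x_\alpha,\dot x_\beta,\dot\tau)\qquad\mbox{for all }\alpha<\beta<\kappa^+.\]
Here $\psi(x,y,\tau)$ says ``$\varphi(\cdot,\cdot,\tau)$ defines a partial order on $\can$, and $\varphi(x,y,\tau)$ holds''.

Choose $\alpha<\beta<\gamma$, a configuration and $\sigma$ as in \ref{delta}, and let $\bA\lessdot\bP$ be as in \ref{free}. Put $w=v_1\cup v_2$ and identify $\bB_w$ with $\bB(\bq\rest w)$. Then the algebras $\bB_{u_i},\bB_{v_i},\bA,\bP$, the embeddings between them, and $\sigma$ belong to $N$. By \ref{indep}, \ref{strong}(3) and \ref{free},
\[\{0,1\}\strong\bB_{v_i}\strong\bB_w,\qquad\bB_{v_i}\strong\bP\quad(i=1,2),\qquad\bA\strong\bP.\]
In particular $\bP$ is ccc and has size at most $\kappa$. Applying \ref{place} to the placement of $\{0,1\}$, we get a placement $f$ of $\bP$.

For $i=1,2$, both $f\rest\bB_{v_i}$ and the inclusion $\bB_{v_i}\subseteq\bB$ are placements of $\bB_{v_i}$. By \ref{homog}, the condition $f(p)$ forces that
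\[\psi\big(f(\dot x_\alpha),f(\dot x_\beta),f(\dot\tau)\big)\quad\mbox{and}\quad\psi\big(f(\dot x_\beta),f(\dot x_\gamma),f(\dot\tau)\big)\]
hold in $\LR$. By transitivity it forces the same for $\psi(f(\dot x_\alpha),f(\dot x_\gamma),f(\dot\tau))$. But $f\rest\bA$ and $(f\rest\bA)\circ\sigma$ are placements of $\bA$. So, by \ref{homog} again, $f(p)$ also forces that $\psi(f(\dot x_\gamma),f(\dot x_\alpha),f(\dot\tau))$ holds in $\LR$. This is a contradiction, and (b) is proved.

Finally, a $\kappa^+$--chain of projective sets would have $\kappa^+$ members in one class $\mathbf\Sigma^1_n$. Proper inclusion between the sections of a universal $\mathbf\Sigma^1_n$ set is a projective partial order, so this is excluded by (b).
\end{proof}

Lemma \ref{homog} produces two extensions with the same reals, rather than an automorphism of $\bB$. For this reason our argument does not reach arbitrary ordinal definable orders. Also, the scheme $\bq^{\rm s}$ uses only strong local steps, and we do not obtain ${\rm MA}_{<\kappa}$ from it.

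\begin{problem}
Can Theorem \ref{main}(b) be extended to all partial orders on $\can$ that are ordinal definable from a real? Can it be combined with ${\rm MA}_{<\kappa}$ for $\kappa>\aleph_1$ without large cardinals?
\end{problem}

\section{Monotone hulls}

Chains of Borel sets were studied in \cite{RoSh} because of the following notion, considered by Elekes and M\'ath\'e \cite{ElMa} and by Balcerzak and Filipczak \cite{BaFi}.

\begin{definition}
Let $\cI$ be a proper ideal on $\can$. A {\em monotone hull\/} on $\cI$ is a map $\psi:\cI\to\cI$ such that $A\subseteq\psi(A)\subseteq\psi(B)$ whenever $A\subseteq B\in\cI$. It is called {\em Borel}, or {\em projective}, if all its values are.
\end{definition}

If $\cI\in\{\cM,\cN\}$ and $\add(\cI)={\rm cof}(\cI)$, then $\cI$ has a monotone Borel hull \cite{ElMa,BaFi}. In particular this is so under MA. In the model of \cite{RoSh}, where both covering numbers are $\aleph_1$, none of $\cM$, $\cN$, $\cM\cap\cN$ has such a hull. We can now say that large covering numbers do not help, even together with a prescribed bounded fragment of MA.

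\begin{corollary}
Let $\kappa<\lambda$ be regular uncountable cardinals. Each of the following is consistent with $\cov(\cN)=\cov(\cM)=2^{\aleph_0}=\lambda$.
\begin{enumerate}
\item $\add(\cM)=\kappa$, and none of $\cM$, $\cN$, $\cM\cap\cN$ has a monotone projective hull.
\item ${\rm MA}_{<\kappa}$ holds, and none of $\cM$, $\cN$, $\cM\cap\cN$ has a monotone Borel hull.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the models of Theorems \ref{main} and \ref{second}(2), respectively. In both, $\add(\cM)=\min\{\gb,\cov(\cM)\}=\kappa$, and each of the three ideals contains all sets of size at most $\kappa$. Suppose $\psi$ is a monotone hull on one of them. Following \cite[Theorem 2.1]{ElMa}, choose points $x_\alpha\notin\psi(\{x_\beta:\beta<\alpha\})$ by induction on $\alpha<\kappa^+$. The sets $\psi(\{x_\beta:\beta<\alpha\})$ form a $\kappa^+$--chain. So they cannot all be projective in the first model, or all Borel in the second.
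\end{proof}

\end{document}
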